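\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\mathrm{RC}}

\title[A one-pass proof of the KKR--slot relation]
{A one-pass proof of the relation between two linearizations of the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The box-ball system is linearized both by the Kerov--Kirillov--Reshetikhin (KKR)
bijection and by the slot decomposition. Mucciconi, Sasada, Sasamoto and Suda proved
that the two sets of coordinates agree up to an explicit shift. We give a short direct
proof. When the Takahashi--Satsuma algorithm is run in one pass from left to right,
its runs of balls are the rows of the rigged configuration, and the run being extended
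is a longest singular row. The same induction, applied to runs of empty boxes, shows
that the seat number configuration linearizes the dynamics, also for infinitely many balls.
\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} and its finite capacity
versions \cite{TM} are cellular automata on $\Omega=\{0,1\}^{\N}$, where
$\N=\{1,2,\dots\}$ and $\eta(x)=1$ means that box $x$ holds a ball. A carrier of
capacity $\ell\in\N\cup\{\infty\}$ crosses the boxes from left to right. Its load is
given by $W_\ell(0)=0$ and
\[
W_\ell(x)=
\begin{cases}
\min\{W_\ell(x-1)+1,\ \ell\} & \text{if } \eta(x)=1,\\
\max\{W_\ell(x-1)-1,\ 0\} & \text{if } \eta(x)=0,
\end{cases}
\]
and it leaves behind the configuration $T_\ell\eta(x)=\eta(x)+W_\ell(x-1)-W_\ell(x)$.
We put $T=T_\infty$, and $T_\ell f$ stands for the quantity $f$ computed from
$T_\ell\eta$. The configurations with finitely many balls form the set $\Omega_{<\infty}$.

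Several changes of variables make these dynamics linear: the KKR bijection
\cite{KKR,KOSTY}, the $10$-elimination \cite{MIT,KNTW}, and the slot decomposition of
Ferrari, Nguyen, Rolla and Wang \cite{FNRW}, who asked how their coordinates are related
to rigged configurations. Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS} found the
answer: the riggings of the rows of length $k$ are the slot numbers of the $k$-solitons
minus $k$. Their proof goes through a third linearization, the seat number configuration.
They compare it with the KKR bijection by means of rigged pairs of interlacing Young
diagrams, compare it with the slots by removing solitons, and then match the two
resulting families of marked sites. One can also pass from seat numbers to the
$10$-elimination by a theorem of Suda \cite{S}, and from there to the KKR bijection by a
theorem of Kirillov and Sakamoto \cite{KS}.

The purpose of this paper is to prove the relation with no intermediate linearization.
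We use two observations.
\begin{enumerate}
\item[(i)] The solitons can be found in a single pass, by keeping a stack of runs of
strictly decreasing lengths. The slot value of a site is read off from its place in its run.
\item[(ii)] The runs of $1$s, whether on the stack or already deleted, are the rows built
by the KKR algorithm. Both procedures lengthen the same row at each ball.
\end{enumerate}

The theorems below are those of \cite{MSSS}, and only the proofs are new. The pass in (i)
is the Takahashi--Satsuma algorithm, as formulated in \cite{FNRW}, performed without
restarting; the same stack rule is used in rainflow counting \cite{DS}. Induction along
the KKR algorithm appears in \cite{KS,MSSS}. The vacancy identity \eqref{eq:defect}, its
use for detecting singular rows, and the parallel treatment of $0$s and $1$s have
counterparts for seat numbers in \cite[Section 4.2]{MSSS}. What shortens the argument is
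that each row is tied to one run, and hence to one soliton, from the moment it is created.

\subsection{Outline}
Section \ref{sec:main} gives the definitions and statements. Section \ref{sec:stack}
introduces the stack, and Section \ref{sec:KKR} proves the main result, Theorem
\ref{thm:main}. Section \ref{sec:seat} deduces the linearization by seat numbers. The only
result we import is the linear evolution of riggings \cite{KOSTY}. It is used only to pass
from Theorem \ref{thm:main} to Theorem \ref{thm:finite}, as it is in \cite{MSSS}.

\section{Main results}\label{sec:main}

\subsection{Relationship between the two linearizations}

Set $\eta(x)=0$ for $x\le0$. A \emph{run} of a word is a maximal string of consecutive
equal letters, so the first run of $\eta$ is infinite. For $\eta\in\Omega_{<\infty}$, the
\emph{Takahashi--Satsuma (TS) algorithm} repeats the following step while a $1$ remains.
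\begin{quote}
Find the leftmost run that is at least as long as its predecessor. If the predecessor has
length $k$, delete it together with the next $k$ letters.
\end{quote}
The deleted sites $z_1<\dots<z_{2k}$ form a \emph{$k$-soliton}. The \emph{slot
configuration} is defined by $\nu(z_m)=\nu(z_{k+m})=m-1$ for $1\le m\le k$, and by
$\nu=\infty$ at the sites that are never deleted. A site with $\nu\ge k$ is a
\emph{$k$-slot}, and $\xi_k(x)$ is the number of $k$-slots in $[1,x]$. A $k$-soliton is
\emph{appended to the $i$-th $k$-slot} if $\xi_k=i$ at all of its sites. The number of
such solitons is $\zeta_k(i)$, which is $0$ for $i<0$, and $\zeta$ is the \emph{slot
decomposition}.

We view a rigged configuration as a finite multiset of \emph{rows} $(k,J)$, with
\emph{length} $k\in\N$ and \emph{rigging} $J\in\Z$. For $\eta\in\Omega$, the \emph{KKR
algorithm} builds rigged configurations $\RC_x=\RC_x(\eta)$, starting from
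$\RC_0=\emptyset$. The \emph{vacancies} at time $x$ depend only on the lengths:
\[
p_k(x)=x-2\sum_{(n,J)\in\RC_x}\min\{n,k\}.
\]
A row $(k,J)$ of $\RC_x$ is \emph{singular} if $J=p_k(x)$. If $\eta(x+1)=0$, then
$\RC_{x+1}=\RC_x$. If $\eta(x+1)=1$, a longest singular row, say of length $a$, is replaced
by $(a+1,\,p_{a+1}(x+1))$. When no row is singular, we take $a=0$ and simply add this row.
For $\eta\in\Omega_{<\infty}$ the sequence stabilizes, and its limit $\RC(\eta)$ is the
image of $\eta$ under the KKR bijection.

\begin{theorem}[KKR--slot; {\cite[Theorem 2.2]{MSSS}}]\label{thm:main}
Let $\eta\in\Omega_{<\infty}$, $k\in\N$ and $i\in\Z$. Then $\zeta_k(i)$ is the multiplicity
of the row $(k,i-k)$ in $\RC(\eta)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{MSSS}}]\label{thm:finite}
Let $\eta\in\Omega_{<\infty}$, $k\in\N$, $i\in\Z$ and $\ell\in\N\cup\{\infty\}$. Then
$T_\ell\zeta_k(i)=\zeta_k(i-\min\{k,\ell\})$.
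\end{theorem}

\subsection{Seat number configuration}

Give the carrier seats numbered $1,2,\dots$, all empty at first. At a ball it fills the
lowest empty seat. At an empty box it vacates the lowest occupied seat, if there is one.
Call $x$ a \emph{$(k,1)$-seat} if seat $k$ is filled at $x$, and a \emph{$(k,0)$-seat} if it
is vacated there. Let $\lambda^\sigma_k(x)$ count the $(k,\sigma)$-seats in $[1,x]$, and put
\begin{align*}
\hat\xi_k(x)&=x-\sum_{m\le k}\bigl(\lambda^0_m(x)+\lambda^1_m(x)\bigr),\\
\tau_k(j)&=\min\{x\ge0\ ;\ \lambda^\sigma_k(x)-\lambda^\sigma_{k+1}(x)\ge j
   \text{ for }\sigma=0,1\},\\
\hat\zeta_k(i)&=\bigl|\{j\in\N\ ;\ \tau_k(j)<\infty,\ \hat\xi_k(\tau_k(j))=i\}\bigr|,
\end{align*}
where $\min\emptyset=\infty$. (Our $\xi,\zeta,\hat\xi,\hat\zeta$ are written
$\tilde\xi,\tilde\zeta,\xi,\zeta$ in \cite{MSSS}.)

\begin{theorem}[{\cite[Theorem 2.1]{MSSS}}]\label{thm:seat}
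Let $\eta\in\Omega$, $k\in\N$ and $i\in\Z_{\ge0}$. If the set
$\{x\ge0\ ;\ \hat\xi_k(x)=i\}$ is nonempty and finite, then so is
$\{x\ge0\ ;\ T\hat\xi_k(x)=i\}$, and
\[
T\hat\zeta_k(i)=\hat\zeta_k(i-k).
\]
\end{theorem}

\section{The stack of runs}\label{sec:stack}

\subsection{Definition of the stack}

Let $\eta\in\Omega$. We read the sites $1,2,\dots$ in order and delete some of them on the
way. The \emph{stack} at time $x$ is the list $R_0,\dots,R_r$ of the runs formed by the
undeleted sites $\le x$. At time $0$ it consists of the infinite run $R_0$ of $0$s. Step
$x$ has two parts.
\begin{enumerate}
\item Append the site $x$, which extends the last run or starts a new one. The length of
the run containing $x$ at this moment is the \emph{height} $h(x)\in\N\cup\{\infty\}$.
\item If the last two runs now have equal lengths, delete both.
\end{enumerate}
By induction, after each step the runs carry the letters $0,1,0,\dots$ and
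\begin{equation}\label{eq:dec}
\infty=|R_0|>|R_1|>\dots>|R_r|.
\end{equation}
A run grows only at its right end and is deleted only as a whole. Hence the $m$-th site
of a finite run has height $m$. Figure \ref{fig:ex} shows an example.

\begin{figure}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|ccccccccccccccccccc}
$x$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\\hline
$\eta(x)$&1&1&0&0&1&1&1&0&1&1&0&0&0&1&1&0&0&0&0\\
$h(x)$&1&2&1&2&1&2&3&1&1&4&1&2&3&1&2&1&2&4&$\infty$\\
stack&1&2&21&--&1&2&3&31&3&4&41&42&43&431&432&4321&43&--&--
\end{tabular}
\caption{The running example of \cite{MSSS}. The last line lists the lengths
$|R_1|,\dots,|R_r|$. Solitons of sizes $2,1,2,4$ are deleted at steps $4,9,17,18$. Their
slot numbers are $0,4,3,0$, and the KKR rows are $(2,-2),(1,3),(2,1),(4,-4)$.}\label{fig:ex}
\end{figure}

\begin{lemma}\label{lem:TS}
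For $\eta\in\Omega_{<\infty}$, the deleted pairs of runs are the solitons, and $h=\nu+1$.
\end{lemma}

\begin{proof}
Suppose that the TS algorithm and the stack have made the same deletions so far, and that
the stack next deletes $B$ and $B'$, in this order from left to right. By \eqref{eq:dec},
the runs of the remaining word decrease strictly in length up to $B$, and the following run
begins with $B'$. So the TS algorithm also deletes $B\cup B'$ next. After the last ball,
each finite run of $0$s at the end of the stack grows until it is deleted, so the stack
eventually deletes every $1$. The two procedures therefore make the same deletions. The
$m$-th sites of $B$ and $B'$ have height $m$, and the undeleted sites join $R_0$ and have
height $\infty$.
\end{proof}

For any $\eta\in\Omega$ we may thus call the deleted pairs solitons and the sites with
$h>k$ the $k$-slots. This extends $\xi_k$ and $\zeta_k$ to all of $\Omega$.

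\subsection{Basic properties of the stack}

A \emph{block} at time $x$ is a finite run that is on the stack at time $x$ or has been
deleted by then. Thus deletion does not alter the family of blocks. A block with letter
$\sigma\in\{0,1\}$ is a \emph{$\sigma$-block}, and the \emph{position} of a block $B$ is
\[
\pi(B)=\xi_{|B|}(\max B).
\]
Let $N^\sigma_k(x)$ count the sites in $[1,x]$ with letter $\sigma$ and height at most $k$,
so that
\begin{equation}\label{eq:N}
\xi_k(x)=x-N^0_k(x)-N^1_k(x),\qquad
N^\sigma_k(x)=\sum_{\sigma\text{-blocks }B\text{ at time }x}\min\{|B|,k\}.
\end{equation}
Let $a^\sigma(x)$ be the length of the last run of the stack if its letter is $\sigma$, and
$0$ otherwise. Then $h(x+1)=a^\sigma(x)+1$ for $\sigma=\eta(x+1)$.

\begin{lemma}\label{lem:basic}
Let $\eta\in\Omega$, $x\ge0$, $k\in\N$ and $\sigma\in\{0,1\}$.
\begin{enumerate}
\item[(i)] If a block $B$ of length $k$ is on the stack at time $x$ or is deleted at step
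$x$, then $\xi_k$ is constant on $[\min B,x]$. In particular, the two blocks of a
$k$-soliton have the same position $i$, and it is appended to the $i$-th $k$-slot.
\item[(ii)] $x-2N^\sigma_k(x)\ge\xi_k(x)-\sigma k$, with equality if and only if
$k\le a^\sigma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each site of $[\min B,x]$ was appended either to the run that became $B$ or to a run on
its right. By \eqref{eq:dec} its height is at most $k$, so it is not a $k$-slot.

(ii) Let $w_m(x)$ be the number of $1$s minus the number of $0$s among the sites of height
$m$ in $[1,x]$. Deleted solitons contribute nothing. The runs of length at least $m$ on the
stack are $R_0,\dots,R_s$ for some $s\ge0$, and $R_1,\dots,R_s$ contribute
$+1,-1,+1,\dots$ in turn. Hence $w_m(x)\in\{0,1\}$ is the letter of $R_s$, the last run of
length at least $m$. The predecessor of the last run, if any, is longer and has the other
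letter, so
\begin{equation}\label{eq:first}
\min\{m\in\N\ ;\ w_m(x)\ne\sigma\}=a^\sigma(x)+1.
\end{equation}
Since $N^1_k-N^0_k=w_1+\dots+w_k$, the first formula in \eqref{eq:N} gives
\begin{equation}\label{eq:defect}
\bigl(x-2N^\sigma_k(x)\bigr)-\bigl(\xi_k(x)-\sigma k\bigr)
=\bigl|\{m\le k\ ;\ w_m(x)\ne\sigma\}\bigr|.
\end{equation}
By \eqref{eq:first}, this vanishes exactly when $k\le a^\sigma(x)$.
\end{proof}

\section{Relation to the KKR bijection}\label{sec:KKR}

\subsection{Blocks are rows}

Let $\eta^\sigma\in\Omega$ be the indicator function of the sites with letter $\sigma$ and
finite height. Thus $\eta^1=\eta$. Theorem \ref{thm:main} needs only the case $\sigma=1$ of
the next proposition; the case $\sigma=0$ is for Section \ref{sec:seat}.

\begin{proposition}[Stack--KKR]\label{prop:key}
For $\eta\in\Omega$, $\sigma\in\{0,1\}$ and $x\ge0$, we have the equality of multisets
\[
\RC_x(\eta^\sigma)=\bigl\{\,(|B|,\ \pi(B)-\sigma|B|)\ ;\
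B\text{ is a $\sigma$-block of $\eta$ at time }x\,\bigr\}.
\]
\end{proposition}

\begin{proof}
Both sides are empty for $x=0$. Assume that they agree at time $x$. If
$\eta^\sigma(x+1)=0$, neither side changes. Otherwise $\eta(x+1)=\sigma$ and
$a:=a^\sigma(x)$ is finite. The stack then lengthens its last run $R_r$ if $a\ge1$, and
creates a new block if $a=0$.

By \eqref{eq:N} and the induction hypothesis, the vacancies of $\eta^\sigma$ are
$p_k(x)=x-2N^\sigma_k(x)$. For a $\sigma$-block $B$ of length $k$, Lemma
\ref{lem:basic}(ii) and the monotonicity of $\xi_k$ give
\[
p_k(x)\ \ge\ \xi_k(x)-\sigma k\ \ge\ \pi(B)-\sigma k,
\]
and the last term is the rigging of the row of $B$. If $k>a$, the first inequality is
strict, so no row longer than $a$ is singular. If $a\ge1$ and $B=R_r$, both are
equalities, by Lemma \ref{lem:basic}(ii) and (i). Singular rows of equal length are
identical, so the KKR algorithm lengthens the row of $R_r$ if $a\ge1$, and creates a new row
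if $a=0$. Thus the lengths agree at time $x+1$, and only the new rigging remains to be checked.

Let $B'$ be the block containing $x+1$, of length $a+1$. At time $x+1$ the last run is
either $B'$ or, if $B'$ has been deleted, a longer run with the same letter. Hence
$a^\sigma(x+1)\ge a+1$, and Lemma \ref{lem:basic}(ii) shows that the new rigging is
\[
p_{a+1}(x+1)=\xi_{a+1}(x+1)-\sigma(a+1)=\pi(B')-\sigma|B'|.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:finite}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma=1$ in Proposition \ref{prop:key}, and $x$ so large that every soliton has been
deleted. Each $1$-block then belongs to a soliton, and each soliton contains one $1$-block.
By Lemma \ref{lem:basic}(i), a $k$-soliton appended to the $i$-th $k$-slot contributes the
row $(k,i-k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
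We use the following theorem of \cite{KOSTY}: for $\eta\in\Omega_{<\infty}$, one obtains
$\RC(T_\ell\eta)$ from $\RC(\eta)$ by replacing each row $(k,J)$ with
$(k,J+\min\{k,\ell\})$. (The restriction to highest paths in \cite{KOSTY} is removed by
prefixing $0$s, which commutes with $T_\ell$ and adds a constant to all riggings.) Now apply
Theorem \ref{thm:main} to $\eta$ and to $T_\ell\eta$.
\end{proof}

\section{Relation to the seat number configuration}\label{sec:seat}

\subsection{Heights are seat numbers}

\begin{lemma}[Stack--seat]\label{lem:seat}
Let $\eta\in\Omega$. A site $x$ is a $(k,\sigma)$-seat if and only if $\eta(x)=\sigma$ and
$h(x)=k$. Moreover, $\hat\xi=\xi$, $\hat\zeta=\zeta$ and $T\eta=\eta^0$.
\end{lemma}

\begin{proof}
By \eqref{eq:first}, $h(x+1)$ is the least $m$ with $w_m(x)\ne\eta(x+1)$. By the definition
of $w$, step $x+1$ changes this $w_m$, if there is one, and no other. This is the rule for
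the seats, so $w_m(x)$ is the occupation number of seat $m$. The first claim and
$\hat\xi=\xi$ follow. The sum $\sum_m w_m$ obeys the recursion for $W_\infty$, so balls are
put down exactly at the $0$s of finite height. That is, $T\eta=\eta^0$.

Next, $\lambda^\sigma_k(x)-\lambda^\sigma_{k+1}(x)$ counts the $\sigma$-blocks of length $k$
at time $x$. The stack has at most one run of length $k$, so the minimum of this count over
$\sigma$ is the number of $k$-solitons deleted by time $x$. Hence $\tau_k(j)$ is the step at
which the $j$-th $k$-soliton is deleted, and $\hat\zeta=\zeta$ by Lemma \ref{lem:basic}(i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:seat}}

By Lemma \ref{lem:seat} we may drop the hats. Since $\xi_k$ starts at $0$ and has increments
$0$ or $1$, the hypothesis says that $\xi_k(x)>i$ for some $x$. Fix such an $x$. Proposition
\ref{prop:key} describes $\RC_x(T\eta)$ in two ways: by the $0$-blocks of $\eta$, and by the
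$1$-blocks of $T\eta$. Comparing lengths gives $N^0_k(x)=TN^1_k(x)$. For every
configuration we have $N^1_k-N^0_k=w_1+\dots+w_k\ge0$, so \eqref{eq:N} yields
\[
T\xi_k(x)\ \ge\ x-2\,TN^1_k(x)\ =\ x-2N^0_k(x)\ \ge\ \xi_k(x)\ >\ i.
\]
This proves the first assertion.

For both $\eta$ and $T\eta$, Lemma \ref{lem:basic}(i) now shows that a block of length $k$
on the stack at time $x$ has position greater than $i$. So do the blocks of any $k$-soliton
deleted after time $x$. Therefore, for $j\le i$ and either $\sigma$, the $\sigma$-blocks at
time $x$ of length $k$ and position $j$ are in bijection with the $k$-solitons appended to
the $j$-th $k$-slot. The multiplicity of $(k,i-k)$ in $\RC_x(T\eta)$ is thus $\zeta_k(i-k)$
by the first description and $T\zeta_k(i)$ by the second. \qed

\end{document}
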